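\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KE}{\mathsf{KE}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\PaB}{\mathsf{PaB}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\der}{\partial}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\trf}{\mathrm{trf}}
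\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\creff}{cr}

\begin{document}

\title{Framed surfaces and the Taylor tower of algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Ching showed that the Taylor tower of Waldhausen's functor $A$ comes from a module over the Koszul dual of the little $3$-discs operad, and asked if the number $3$ can be lowered. We find the optimal number for every stage $P_nA$ of the tower: it is $0$ for $n\leq 2$, it is $1$ for $n=3,4$, and it is $2$ for all $n\geq 5$. After localization at any finite set of primes, the optimal number for the entire tower is $1$. We also prove their conjecture on the effect of precomposing a functor with suspension.
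\end{abstract}

\maketitle

Let $\E_L$ be the stable reduced little $L$-discs operad and $\KE_L$ its Koszul dual. Arone and Ching \cite{AC,AC2} associate to each right $\KE_L$-module a Taylor tower of functors from based spaces to spectra, having that module as its derivatives. Let us say that a functor $F$ has \emph{type $L$} if its Taylor tower arises in this way. (Their phrase is that the derivatives of $F$ are a $\KE_L$-module.) Type $L$ implies type $L+1$, and type $0$ means that the tower splits. A polynomial functor has type $L$ exactly when it is a left Kan extension from pointed framed $L$-manifolds \cite[Theorem 0.2]{AC}.

The principal application in \cite{AC} is that the reduced algebraic K-theory of spaces functor $\tilde A$ has type $3$ \cite[Theorem 4.16]{AC}. Three dimensions are used to turn the $p$-fold cover of the circle into an embedding. That paper closes by asking whether $2$ or $1$ would do, and suggests that the answer may be $1$ \cite[Remark 4.18]{AC}. We know of no later improvement. Our main result answers the question for each stage of the tower.

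\begin{theorem}\label{thm:main}
The least integer $L$ for which $P_n\tilde A$ has type $L$ is
\[ L=\begin{cases} 0 & \text{if } n\leq 2;\\ 1 & \text{if } n=3,4;\\ 2 & \text{if } n\geq 5.\end{cases} \]
In particular, for every $n$ there is a bounded $\E_2$-comodule $\N_n$ with
\[ P_nA(X)\simeq A(*)\times\left[\N_n\wedge_{\E_2}\Sigma^\infty X^{\wedge *}\right], \]
and $P_n\tilde A$ is a left Kan extension from pointed framed surfaces. The functor $\tilde A$ does not have type $1$.
\end{theorem}

The failure of type $1$ cannot be seen one prime at a time. The obstruction, described in Section~\ref{sec:obstruction}, rests on the fact that the only units of $\Z$ are $\pm1$. When more units are available, we can lower $3$ to $1$ for the whole tower.

\begin{theorem}\label{thm:local}
Let $\Pi$ be a set of primes that meets every residue class $a+m\Z$ with $m\geq1$ and $\gcd(a,m)=1$. Then $\tilde A[\Pi^{-1}]$ has type $1$, and does not have type $0$.
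\end{theorem}

By Dirichlet's theorem this covers localization at any finite set of primes, and $\Pi$ may also be chosen to have density zero. One case is left undecided. Our $\KE_2$-modules depend on $n$, and we do not show that they can be chosen compatibly for all $n$. For the whole tower, with no primes inverted, the least $L$ is therefore $2$ or $3$.

In Section~\ref{sec:suspension} we prove \cite[Conjecture 3.31]{AC}, which motivated the guess $L=1$.

\begin{theorem}\label{thm:suspension}
If $F$ has type $L\geq1$, then $F\Sigma$ has type $L-1$.
\end{theorem}

This is a short deduction from an operad map of Heuts and Land \cite{HL,ABH}, related to the self-duality of $\E_L$ proved by Ching and Salvatore \cite{CS} and extended to framed manifolds by Malin \cite{Ma}. The other two theorems do not use these results.

Our starting point, in Section~\ref{sec:loop}, is the $p$-complete formula for $\tilde A$ of B\"okstedt, Carlsson, Cohen, Goodwillie, Hsiang and Madsen \cite{BCCGHM}. We show that it differs from the rational formula by an operator $1-\psi^p/p$, the same operator that appears in the integral logarithm of Oliver and Taylor \cite{Ol}. In Section~\ref{sec:two} we absorb this operator by a version of Zabrodsky mixing \cite{Za}, carried out among $\E_2$-comodules. The filtration that makes this possible comes from Tamarkin's proof of the formality of $\E_2$ \cite{Ta}.

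\section{Background}\label{sec:background}

We work in the $\infty$-categories underlying the model categories of \cite{AC}, so all limits, colimits and coends are derived. Functors are pointed, and go from finite based complexes to spectra. Let $\Poly_n$ be the category of $n$-excisive functors and $\Poly_\infty=\lim_n\Poly_n$ the category of Taylor towers. A functor determines an object of each $\Poly_n$, which depends only on its restriction to simply connected spaces. We also use the equivalence $P_n(F\Sigma)\simeq(P_nF)\Sigma$; see \cite{Go}.

\subsection*{Comodules and pointed framed manifolds}

Let $\un\E_L$ be the spectral category of nonempty finite sets associated to $\E_L$. Modules and comodules over $\E_L$ are, respectively, contravariant and covariant functors from $\un\E_L$ to spectra. They are \emph{$n$-truncated} if they vanish in arities above $n$. For a comodule $\N$ we write
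\[ \F(\N)(X):=\N\wedge_{\E_L}\Sigma^\infty X^{\wedge *}. \]
By \cite[2.1, 2.7]{AC}, Koszul duality is an equivalence from $n$-truncated $\E_L$-comodules to $n$-truncated $\KE_L$-modules, and the terms of the dual of $\N$ are the derivatives of $\F(\N)$.

The functor $\F$ takes the free comodule $Y\wedge_{h\Sigma_k}\un\E_L(k,-)$ to the $k$-homogeneous functor with derivative $Y$. An $n$-truncated $\N$ receives a map from the free comodule on $\N(n)$ with $(n-1)$-truncated cofibre. Repeating this construction lifts the Taylor tower of $\F(\N)$ to comodules. Thus $F$ has type $L$ when its Taylor tower is the image under $\F$ of a tower of comodules $\N_n$, with $\N_n$ being $n$-truncated. For polynomial $F$ this just says that $F\simeq\F(\N)$ with $\N$ bounded.

We need the following facts about the $\E_L$-module $\M_Z$ of an object $Z$ in the category $\mathsf{fMfld}^L_*$ of pointed framed manifolds. All are natural in pointed framed embeddings.
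\begin{enumerate}
\item[(M1)] $\M_Z(k)\simeq\Sigma^\infty C_*(k,Z)$, where $C_*(k,Z)\subseteq Z^{\wedge k}$ consists of the basepoint and the tuples of distinct points. If $Z=U_+$, then $\M_Z$ is the module $\Sigma^\infty\Emb^f(\coprod_*D^L,U)_+$ of framed discs in $U$ \cite[2.16, 3.12, 3.14]{AC}.
\item[(M2)] These inclusions underlie a module map $\M_Z\to\Sigma^\infty Z^{\wedge*}$, which exhibits its target as the $\Com$-module induced from $\M_Z$ \cite[3.17]{AC}.
\item[(M3)] Restrict to arities at most $n$, and put $\M^\vee:=\Map_{(\E_L)_{\leq n}}(\M,\un\E_L)$. Then $\M_Z$ is perfect and $\F(\M_Z^\vee)\simeq P_n\Sigma^\infty\Hom_*(Z,-)$ \cite[proof of 3.23]{AC}.
\end{enumerate}
For any perfect module $\M$ in arities at most $n$, duality gives
\begin{equation}\label{eq:dual}
\F(\M^\vee)(X)\simeq\Map_{(\E_L)_{\leq n}}(\M,\Sigma^\infty X^{\wedge*}).
\end{equation}

\subsection*{Localization of Taylor towers}

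For a torsion-free ring $R$, a subscript $R$ denotes smash product with the Moore spectrum of $R$. We abbreviate the cases $\Z_{(p)}$ and $\Z_p$ to $F_{(p)}$ and $F_p$. If $F\in\Poly_n$ has finite derivatives, its values have finite type and $F_p$ is its $p$-completion.

Write $h_k(F):=H_{1-k}(\der_kF;\Z)$. We call $F$ \emph{pure} if each $\der_kF$ is bounded below with homology concentrated in degree $1-k$.

\begin{lemma}\label{lem:rigid}
Let $F,F'\in\Poly_n$ with $n\leq\infty$. Suppose that $F$ is pure, that $F'$ is rational, and that $\pi_i\der_kF'=0$ for $i>1-k$.
\begin{enumerate}
\item The space of maps $F\to F'$ is discrete, and a map is determined by its effect on $h_*$.
\item If $F''$ is pure and rational, and $F''\to F'$ is an isomorphism on $h_*$, then each map $F\to F'$ lifts uniquely to $F''$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat finite $n$ and pass to the limit. The Yoneda Lemma gives
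\[ \Nat(D_aF,D_bF')\simeq\Map\left(\der_aF,\,(\der_bF'\wedge\mathrm{Surj}(b,a)_+)_{h\Sigma_b}\right)^{h\Sigma_a}. \]
This vanishes for $a>b$, and has no homotopy above degree $a-b$. The fibre of
\[ \Nat(F,F')\to\prod_k\Map(\der_kF,\der_kF')^{h\Sigma_k} \]
is built from the terms with $a<b$, so its homotopy lies in negative degrees. This proves (1). If $C$ is the cofibre of $F''\to F'$, then $\der_kC$ has no homotopy above degree $-k$. The same estimate gives $\pi_i\Nat(F,C)=0$ for $i\geq0$, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $F,F'\in\Poly_\infty$ be pure with finite derivatives, and let $\mathcal S$ be a set of primes. Suppose given equivalences $F_\Q\simeq F'_\Q$ and $F_p\simeq F'_p$, for $p\in\mathcal S$, that agree on $h_*\otimes\Q_p$. Then these are induced by an equivalence between the localizations of $F$ and $F'$ at $\mathcal S$.
\end{lemma}
\begin{proof}
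The two maps $F\to(\prod_{p\in\mathcal S}F'_p)_\Q$ are homotopic by Lemma~\ref{lem:rigid}. Now use the arithmetic square for the localization of $F'$.
\end{proof}

For $R\subseteq\Q$, call a polynomial functor or bounded comodule \emph{$R$-finite} if its derivatives are $R$-localizations of finite spectra.

\begin{lemma}\label{lem:spread}
The following hold in $\Poly_n$, for finite $n$, and also for $n$-truncated comodules.
\begin{enumerate}
\item If $n!$ divides $d$, and $F,F'$ are $\Z[1/d]$-finite, then $[F,F']\otimes\Q\cong[F_\Q,F'_\Q]$.
\item Every $\Q$-finite object is the rationalization of a $\Z[1/d]$-finite object for some $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $F$ has a single layer, with derivative $Y$ in arity $k$. The mapping spectrum is then $\Map(Y,Y')^{h\Sigma_k}$, where $Y'=\creff_kF'(S^0,\dots,S^0)$ for functors, and $Y'=F'(k)$ for comodules. This commutes with rationalization because $Y$ is finite and $k!$ is invertible.

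For (2), a single rational layer is a finite sum of shifts of representations cut out by idempotents of $\Q[\Sigma_k]$, so is defined over some $\Z[1/d]$. By (1), so are the finitely many attaching maps.
\end{proof}

\section{Algebraic K-theory and the free loop space}\label{sec:loop}

Let $\T$ be the circle group, and set
\[ \Lambda(X):=\Sigma^\infty\Hom_*(\T_+,X),\qquad G:=\Sigma\Lambda_{h\T},\qquad J(X):=\Sigma^\infty\Omega X. \]
We have the projection $\pr:\Sigma\Lambda\to G$, the transfer $\trf:G\to\Lambda$, evaluation $e:\Lambda\to\Sigma^\infty$ at $1\in\T$, and the trace $\tr:\tilde A\to\Lambda$. For $q\geq1$, precomposition with $z\mapsto z^q$ defines $\Delta_q:\Lambda\to\Lambda$, and $e\Delta_q=e$.

\begin{definition}
We set
\[ \Lambda':=\hofib(e),\qquad W:=\hofib(e\circ\trf),\qquad \Wh:=\hofib(e\circ\tr), \]
and keep the names $\trf$, $\tr$ and $\Delta_q$ for the induced maps to $\Lambda'$.
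\end{definition}

Waldhausen's splitting \cite{Wa} gives $\tilde A\simeq\Sigma^\infty\vee\Wh$. Goodwillie's calculation of $\der_*\tilde A$ \cite{Go} shows that $\Wh$ is pure with finite derivatives, and that $\der_1\Wh=0$. Thus $\Wh$ is the fibre of $\tilde A\to P_1\tilde A$. It follows that $\tilde A$ and $\Wh$ have the same types, and likewise for their Taylor approximations and localizations.

By \cite{Ar} and Atiyah duality we have
\begin{equation}\label{eq:der}
\der_k\Lambda\simeq S^{-k}\wedge\Conf_k(\T)_+,\qquad \der_kJ\simeq S^{-k}\wedge\Conf_k(\T-\{1\})_+,
\end{equation}
where $\Sigma_k$ also permutes the coordinates of $S^{-k}$. The space $\Conf_k(\T)$ is equivalent to a union of free $\T$-orbits, one for each cyclic order on $k$ letters. We read off the following facts.
\begin{itemize}
\item $G$ is pure with finite derivatives, and $\pr$ and $\trf$ are isomorphisms on $h_*$.
\item The composite $\kappa:\Sigma J\to\Sigma\Lambda\to G$ is surjective on $h_*$.
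\item $e\circ\trf$ is the map $G\to P_1G$. Hence $W$ is pure, and $\trf:W\to\Lambda'$ is an isomorphism on $h_*$.
\end{itemize}

\begin{lemma}\label{lem:W}
The functor $W$ has type $1$.
\end{lemma}
\begin{proof}
The group $\T$ acts on $Z=\T_+$ by pointed framed embeddings. In arities at most $n$, put
\begin{equation}\label{eq:w}
\g_n:=\Sigma(\M_Z^\vee)_{h\T},\qquad \w_n:=\hofib(\g_n\to\g_1).
\end{equation}
These form towers as $n$ varies. By (M3), their images under $\F$ are the Taylor towers of $G$ and $W$.
\end{proof}

The next result is the description of the Whitehead spectrum in \cite{BCCGHM}. We include the argument because we need its relation to the trace.

\begin{proposition}\label{prop:complete}
For each prime $p$, the map $1-\Delta_p$ is a self-equivalence of the tower $\Lambda'_p$. There is an equivalence of towers $\hat\gamma_p:\Wh_p\to W_p$ with $\trf\circ\hat\gamma_p\simeq(1-\Delta_p)\circ\tr$.
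\end{proposition}
\begin{proof}
Let $X$ be simply connected. Write the identity of the connected Hopf algebra $H_*(\Omega X;\mathbb F_p)$ as $1+\rho$ in its convolution algebra. The $p^r$-th power map induces $(1+\rho)^{p^r}=1+\rho^{p^r}$, and $\rho^{p^r}$ vanishes in degrees below $p^r$. So the $p$-th power map is nilpotent on each reduced homology group. The Serre spectral sequence for the free loop fibration, relative to the constant loops, shows that $\Delta_p$ is nilpotent on each $H_i(\Lambda'(X);\mathbb F_p)$. This proves the first claim.

The cyclotomic trace $\tilde A(X)\to\widetilde{TC}(X)$ is a $p$-adic equivalence for such $X$ \cite{BCCGHM}. The calculation of $TC$ in \cite{BHM} (see also \cite[IV.3.6]{NS}) therefore gives, after $p$-completion, a natural pullback square
\[ \begin{CD}
\tilde A(X) @>>> G(X)\\
@V{\tr}VV @VV{\trf}V\\
\Lambda(X) @>{1-\Delta_p}>> \Lambda(X).
\end{CD} \]
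Pulling back along $\Lambda'\to\Lambda$ in the lower left corner identifies $\Wh_p$ with the pullback of $\trf:W_p\to\Lambda'_p$ along the equivalence $1-\Delta_p$. The projection to $W_p$ is $\hat\gamma_p$.
\end{proof}

\subsection*{Adams operations}

Let $\Lambda^{[q]}$ be $\Lambda$ with $\T$ acting through its $q$-th power map. Then $\Delta_q:\Lambda^{[q]}\to\Lambda$ is equivariant, and we have maps
\[ \Lambda_{h\T}\longleftarrow(\Lambda^{[q]})_{h\T}\xrightarrow{\ \Delta_q\ }\Lambda_{h\T}. \]
The first is an equivalence once $q$ is inverted. We obtain a self-map $\psi^q$ of $G[1/q]$ with $\psi^q\circ\pr\simeq\pr\circ\Delta_q$. It restricts to $W[1/q]$, the fibre of the map to $P_1G[1/q]$. Rationally these are versions of the Adams operations on cyclic homology \cite{Lo,BFG}. We study them by evaluating on wedges of circles.

Let $\Gamma$ be a free group on $g_1,\dots,g_r$, let $I=I(\Gamma)$ be the augmentation ideal of $\Z[\Gamma]$, and put $a_i:=g_i-1$. The group
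\[ C_n(\Gamma):=I/(I^{n+1}+[I,I]) \]
is free abelian on the cyclic words in the $a_i$ of lengths $1,\dots,n$. We write $|u|$ for the class of $u\in I$.

\begin{lemma}\label{lem:words}
The map $\kappa$ induces a natural isomorphism $C_n(\Gamma)\cong\pi_1P_nG(B\Gamma)$, and $\psi^q|g-1|=|g^q-1|$.
\end{lemma}
\begin{proof}
View $J(X)$ as the augmentation ideal of $\Sigma^\infty(\Omega X)_+$, so that $\pi_0J(B\Gamma)=I$. Since $P_n(J^{\wedge(n+1)})$ is trivial, $I^{n+1}$ maps to zero in $\pi_0P_nJ(B\Gamma)$. Multiplication gives a natural map $\bigvee_k\Sigma^\infty Y^{\wedge k}\to J(\Sigma Y)$. It is an equivalence for connected $Y$ by the Bott--Samelson theorem, and hence becomes one for all $Y$ after applying $P_n$. Taking $Y$ discrete, we find $\pi_0P_nJ(B\Gamma)\cong I/I^{n+1}$.

By (\ref{eq:der}), the map of $k$-th layers induced by $\kappa$ at $\Sigma Y$ is the projection
\[ \Sigma\Sigma^\infty Y^{\wedge k}\to\Sigma(\Sigma^\infty Y^{\wedge k})_{hC_k}, \]
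where $C_k$ here denotes the cyclic group. These spectra have no homotopy below degree $1$, and the map is onto on $\pi_1$. So $I/I^{n+1}$ maps onto $\pi_1P_nG(B\Gamma)$. Conjugate loops have the same image, so this map factors through $C_n(\Gamma)$. The layers are rationally concentrated in degree $1$, and counting orbits shows that the two groups have equal rank. The formula for $\psi^q$ follows from $\psi^q\circ\pr\simeq\pr\circ\Delta_q$.
\end{proof}

\begin{proposition}\label{prop:end}
There are ring isomorphisms, compatible as $n$ varies,
\[ \pi_0\End(P_nG_\Q)\cong\prod_{k=1}^n\Q,\qquad \pi_0\End(P_nW_\Q)\cong\prod_{k=2}^n\Q, \]
under which $\psi^q=(q^k)_k$. The element $\lambda=(\lambda_k)$ acts on $|(\log g)^k|\in C_n(\Gamma)\otimes\Q$ by the scalar $\lambda_k$.
\end{proposition}
\begin{proof}
Since $h_*(\kappa)$ is onto, Lemma~\ref{lem:rigid} shows that composition with $\kappa$ embeds $\pi_0\End(P_nG_\Q)$ in
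\[ \pi_0\Nat(\Sigma J,P_nG_\Q)\cong\pi_1P_nG_\Q(S^1)\cong C_n(\Z)\otimes\Q. \]
This space has dimension $n$. It has a basis of eigenvectors $|(\log g)^k|$ for $\psi^q$, with eigenvalues $q^k$. For $q>1$ these are distinct, so $\psi^q$ already generates an algebra of dimension $n$. This proves the claims about $G$.

By Lemma~\ref{lem:rigid}(2), the inclusion of constant loops $\Sigma^\infty\to\Lambda_\Q$ lifts to $G_\Q$. Hence $P_nG_\Q\simeq\Sigma^\infty_\Q\vee P_nW_\Q$. The first summand has endomorphism ring $\Q$ and is nonzero when $n=1$, so it accounts for the factor $k=1$.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
The Taylor tower of $P_3W_\Q$ does not split.
\end{lemma}
\begin{proof}
The group $h_2(W_\Q)$ is nonzero, and $h_3(W_\Q)$ is a sum of two characters of $\Sigma_3$. A splitting would give three nonzero orthogonal idempotents in the ring $\Q^2$.
\end{proof}

\begin{proposition}\label{prop:compare}
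There are equivalences of towers $\gamma_0:\Wh_\Q\to W_\Q$ and $\gamma_p:\Wh_{(p)}\to W_{(p)}$, for each prime $p$, such that:
\begin{enumerate}
\item $\gamma_0$ carries the lattice $h_k(\Wh)$ onto $h_k(W)$;
\item $\gamma_p$ completes to $\hat\gamma_p$ and rationalizes to $u_p\gamma_0$, where
\[ u_p:=1-\psi^p/p=(1-p^{k-1})_{k\geq2}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:complete}, the map $\tr:h_k(\Wh)\to h_k(\Lambda')$ of finitely generated groups is an isomorphism after completion at every prime, so is an isomorphism. Lemma~\ref{lem:rigid}(2) now gives $\gamma_0$ with $\trf\circ\gamma_0\simeq\tr$, and (1) holds.

Rationally, $B:=\trf\circ\pr$ is, up to sign, the action of the fundamental class of $\T$. The equivariance of $\Delta_p:\Lambda^{[p]}\to\Lambda$ gives $B\Delta_p=p\Delta_pB$. Since $\pr$ is onto on $h_*$, we get $\trf\circ\psi^p=p\Delta_p\circ\trf$ on $h_*(G_\Q)$. Therefore, on $h_*\otimes\Q_p$,
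\[ \trf\circ\hat\gamma_p=(1-\Delta_p)\circ\trf\circ\gamma_0=\trf\circ u_p\gamma_0. \]
Cancel $\trf$ and apply Lemma~\ref{lem:glue} to $\hat\gamma_p$ and $u_p\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Type $0$ is excluded by Lemma~\ref{lem:nonsplit} and the equivalence $\gamma_0$. By Lemma~\ref{lem:W}, it remains to show that the towers of $\Wh[\Pi^{-1}]$ and $W[\Pi^{-1}]$ are equivalent.

Let $\mathcal A_p\subseteq\prod_{k\geq2}\Z_p$ be the closed span of the sequences $(q^k)_k$ with $q$ prime to $p$. Through Proposition~\ref{prop:end}, it acts continuously on each $h_k(W)\otimes\Q_p$. We claim that the action of each $v\in\mathcal A_p$ is induced by a self-map of the tower $W_p$.

There are countably many finite homotopy types, and both $W$ and the representable functors have countable homotopy groups on them. So $W$ is a sequential colimit of functors $W^i$ built from finitely many shifts of representables. The homotopy groups of $\Nat(W^i,P_nW_p)$ are finitely generated over $\Z_p$. Hence $\lim_{i,n}\pi_0\Nat(W^i,P_nW_p)$ is compact, and each of its elements comes from a self-map of the tower $W_p$. The action of such an element on the finitely generated group $h_k(W)$ is determined at a finite stage. The set of realizable actions is therefore closed. It contains the span of the $\psi^q$, which proves the claim. If all the $v_k$ are units, the self-map has unit determinant on each $h_k(W_p)$, so is an equivalence.

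Next we choose $\lambda_2,\lambda_3,\ldots\in\Pi$ such that $u_p\lambda\in\mathcal A_p$ for all $p\notin\Pi$. The projection of $\mathcal A_p$ to the coordinates $2,\dots,k$ is an open subgroup, by the Vandermonde determinant. It is everything when $k\leq p$, since the characters $q^2,\dots,q^k$ of $\mathbb F_p^\times$ are then distinct. When $k>p$, each $v\in\mathcal A_p$ satisfies $v_k\equiv v_{k-p+1}\pmod p$.

Suppose that $\lambda_2,\dots,\lambda_{k-1}$ have been chosen so that the corresponding coordinates of $u_p\lambda$, which are units, lie in the projection of $\mathcal A_p$ for all $p\notin\Pi$. Then there is no condition on $\lambda_k$ at primes $p\geq k$. At each $p<k$ outside $\Pi$, it must lie in a nonempty open subset of $\Z_p^\times$. By hypothesis some element of $\Pi$ meets these finitely many conditions. Since $\mathcal A_p$ is closed, the resulting $\lambda$ is as required.

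Let $f_p$ be a self-equivalence of $W_p$ realizing $u_p\lambda$. The equivalences $f_p^{-1}\hat\gamma_p$, for $p\notin\Pi$, and $\lambda^{-1}\gamma_0$ agree on $h_*\otimes\Q_p$. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{An obstruction in dimension one}\label{sec:obstruction}

In this section we prove the following.

\begin{proposition}\label{prop:obstruction}
The functor $P_5\Wh$ does not have type $1$.
\end{proposition}

Suppose instead that $F:=P_5\Wh\simeq\F(\N)$ for a $5$-truncated $\E_1$-comodule $\N$. We use $\N$ to construct a natural pairing $I\otimes I\to\pi_1F(B\Gamma)$, determine this pairing rationally, and find that it is not $2$-integral.

An \emph{$r$-ary operation} is a natural homomorphism $\varphi:I(\Gamma)^{\otimes r}\to C_5(\Gamma)\otimes\Q$, for $\Gamma$ a finitely generated free group. The elements $g-1$, for $g\neq1$, form a basis of $I$. So evaluation at $(a_1,\dots,a_r)$ identifies operations with rational combinations of cyclic words that contain each of the letters $a_1,\dots,a_r$. In particular, operations with $r>5$ vanish. The \emph{leading term} of $\varphi$ is the part of $\varphi(a_1,\dots,a_r)$ of length $r$. Let $\Cyc(r)$ be the free abelian group on the cyclic words that contain each letter exactly once. Lemma~\ref{lem:words} identifies it with
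\[ \pi_1\creff_rP_rG(S^1,\dots,S^1)\cong h_r(G). \]

\begin{lemma}\label{lem:T}
There are groups $T_r$ of $r$-ary operations, for $2\leq r\leq5$, such that:
\begin{enumerate}
\item the leading term gives an isomorphism $T_r\cong\Cyc(r)$;
\item $T_r$ is closed under permuting the variables and, for $r<5$, substituting a product of two variables for one variable carries $T_r$ into $T_{r+1}$;
\item the operations in $T_r$ take values in $\gamma_0(\pi_1F(B\Gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\in\mathsf{fMfld}^1_*$ put $\widehat F(Z):=\N\wedge_{\E_1}\M_Z$. By (M2) there is a natural map $\widehat F(Z)\to F(Z)$. Let $Z_r=\bigvee_rS^1$ be the one-point compactification of $r$ open intervals. Inclusions, collapses and permutations of wedge summands are pointed framed embeddings, and so are the pinch maps $Z_r\to Z_{r+1}$. In particular, we can form the cross-effect summand $\creff_r\widehat F$ of $\widehat F(Z_r)$. We claim that the composite
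\begin{equation}\label{eq:cross}
\creff_r\widehat F\to\creff_rF(S^1,\dots,S^1)\to\creff_rP_rF(S^1,\dots,S^1)
\end{equation}
is an equivalence.

The space $C_*(k,Z_r)$ is a wedge of the spaces $\bigwedge_iC_*(k_i,S^1)$, one for each distribution of the $k$ points among the circles. The cross-effect retains the terms with all $k_i\geq1$. Since $C_*(j,S^1)$ is contractible for $j>1$ \cite[3.15]{AC}, the cross-effect of $\M_Z(k)$ vanishes for $k\neq r$. For $k=r$ it maps by an equivalence to the cross-effect of $\Sigma^\infty Z^{\wedge r}$. This proves the claim for free comodules. It follows for all bounded comodules, since (\ref{eq:cross}) is natural and exact in $\N$.

Let $T_r$ be the group of operations corresponding to the image of
\[ \pi_1\creff_r\widehat F\to\pi_1F(Z_r)\xrightarrow{\ \gamma_0\ }\pi_1P_5G_\Q(Z_r). \]
Then (3) holds by naturality, and (1) follows from the claim and Proposition~\ref{prop:compare}(1). For (2), the identity
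\[ (g-1)(h-1)=(gh-1)-(g-1)-(h-1) \]
shows that substitution is induced by a pinch map followed by projection to the cross-effect. This construction, like the permutations, is defined on $\widehat F$.
\end{proof}

Let $\theta\in T_2$ be the operation with leading term $|a_1a_2|$.

\begin{lemma}\label{lem:theta}
There is $\lambda\in\pi_0\End(P_5G_\Q)$, with $\lambda_2=1$, such that $\theta(u,v)=\lambda|uv|$.
\end{lemma}
\begin{proof}
The group $\Sigma_2$ acts trivially on $\Cyc(2)$, and cyclic permutations act trivially on $\Cyc(3)$. By Lemma~\ref{lem:T}, $\theta$ is symmetric and
\begin{equation}\label{eq:assoc}
\theta(uv,w)=\theta(vw,u)=\theta(u,vw).
\end{equation}
Operations of arity above $5$ vanish, so $\theta$ extends to $(I/I^6)\otimes\Q$, where logarithms are defined. Put $x=\log g_1$ and $y=\log g_2$. Naturality for the maps $g_i\mapsto g_i^{q_i}$ shows that $\theta(x^{k-1},y)$ is a cyclic polynomial of degree $k-1$ in $x$ and degree $1$ in $y$. It therefore equals $\lambda_k|x^{k-1}y|$ for some $\lambda_k\in\Q$, where $2\leq k\leq5$, and $\lambda_2=1$.

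Let $\lambda$ have these coordinates, with $\lambda_1=0$. The same argument applies to the operation $\lambda|uv|$, and setting $g_1=g_2$ shows that it has the same constants $\lambda_k$. By naturality, the two operations agree on all pairs $((\log g)^i,\log h)$, and hence on all pairs $(u,\log h)$. Every $v$ is a linear combination of products of logarithms, so by (\ref{eq:assoc}) they agree everywhere.
\end{proof}

\begin{lemma}\label{lem:units}
We have $\lambda_3=\pm1$ and $\lambda_4=1$.
\end{lemma}
\begin{proof}
The leading term of $\psi^q|a_1\cdots a_r|$ is the multilinear part of $|(g_1\cdots g_r)^q-1|$. Rotating $a_r$ to the end, we can write it as
\begin{equation}\label{eq:Psi}
q\,|\Psi^q(a_1\cdots a_{r-1})\,a_r|.
\end{equation}
Here $\Psi^q$ of a word is the sum, over all assignments of its letters to $q$ numbered blocks, of the concatenation of the resulting $q$ subwords. In each case below, a coefficient of (\ref{eq:Psi}) is a polynomial in $q$. Since $\lambda$ is a linear combination of the $\psi^q$, we get the corresponding coefficient for $\lambda$ on replacing $q^k$ by $\lambda_k$.

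The operation $\lambda|u_1\cdots u_r|$ lies in $T_r$, so its leading term is integral. The coefficient of $|a_2a_1a_3|$ in $\psi^q|a_1a_2a_3|$, and that of $|a_2a_1a_3a_4|$ in $\psi^q|a_1a_2a_3a_4|$, are
\[ q\binom q2=\frac{q^3-q^2}{2}\qquad\text{and}\qquad q\binom{q+1}3=\frac{q^4-q^2}6. \]
Hence
\begin{equation}\label{eq:congruences}
\lambda_3\in1+2\Z,\qquad\lambda_4\in1+6\Z.
\end{equation}

Now let $k$ be $3$ or $4$, put $m=k-1$, and let $S$ be the sum of the $m!$ products of $u_1,\dots,u_m$ in all orders. The operation $\lambda|Sv|$ lies in $T_k$. Since $\Psi^qS=q^mS$, its leading term is $\lambda_k$ times that of $|Sv|$. By Lemma~\ref{lem:T}(1), the operation $\lambda_k^{-1}\lambda|Sv|$ also lies in $T_k$. Substituting $v=bc$, we see that the leading term of $\lambda|Sbc|$ has all its coefficients in $\lambda_k\Z$.

Consider a word with $\alpha$ letters before $b$ and $m-\alpha$ after it. Summing over the block $i$ that contains $b$, the multinomial theorem shows that its coefficient in $\Psi^q(Sb)$ is
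\[ \binom m\alpha\sum_{i=1}^qi^\alpha(q-i)^{m-\alpha}. \]
For $m=2$ and $m=3$, the coefficients in $\psi^q|Sbc|$ with $\alpha=m$ and $\alpha=m-1$ therefore differ by
\[ q\sum_{i=1}^q\left(i^m-m\,i^{m-1}(q-i)\right)=\frac{q^k+q^{k-1}}2. \]
So $(\lambda_k+\lambda_{k-1})/2\in\lambda_k\Z$, and $\lambda_k$ divides $\lambda_{k-1}$. As $\lambda_2=1$, both $\lambda_3$ and $\lambda_4$ are units of $\Z$. Now apply (\ref{eq:congruences}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Take $\Gamma=\Z$, with generator $g$, and put $a=g-1$. By Lemma~\ref{lem:T}(3), the element $\lambda|a^2|$ lies in $\gamma_0(\pi_1F(S^1))$. By Proposition~\ref{prop:compare}(2), $u_2\lambda|a^2|$ then lies in $C_5(\Z)\otimes\Z_{(2)}$.

The coefficient of $|a^4|$ in $\psi^q|a^2|=|g^{2q}-2g^q+1|$ is
\[ \binom{2q}4-2\binom q4=\frac{7q^4-18q^3+11q^2}{12}. \]
By Lemma~\ref{lem:units}, the coordinates of $u_2\lambda$ for $k=2,3,4$ are $-1,\mp3,-7$. So the coefficient of $|a^4|$ in $u_2\lambda|a^2|$ is $(-49\pm54-11)/12$, that is, $-1/2$ or $-19/2$. Neither belongs to $\Z_{(2)}$, a contradiction.
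\end{proof}

\begin{remark}
It follows from Lemma~\ref{lem:W} that $P_5\Wh\not\simeq P_5W$. The formula of \cite{BCCGHM} therefore cannot hold both integrally and naturally in $X$, as an equivalence of spectrum-valued functors.
\end{remark}

\section{Modules over the Koszul dual of the little 2-discs operad}\label{sec:two}

Fix a finite $n\geq2$. By Proposition~\ref{prop:compare}, $P_n\Wh$ is obtained by gluing the localizations of $P_nW$ along the automorphisms $u_p$. These need not lift to comodules. We show that it is enough for a suitable filtration to lift, and then construct such a filtration over $\E_2$.

\subsection*{Mixing along a filtration}

Let $H_p\subseteq\prod_{k=2}^n\Q^\times$ be the group of rationalizations of self-equivalences of $P_nW_{(p)}$.

\begin{lemma}\label{lem:open}
The group $H_p$ contains $\psi^{p+1}$ and every element that is $p$-adically sufficiently close to $1$.
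\end{lemma}
\begin{proof}
A self-map of $P_nW_{(p)}$ whose coordinates are units of $\Z_{(p)}$ has unit determinant on each $h_k$, so is an equivalence. This applies to $\psi^{p+1}$. That element generates $\Q^{n-1}$ as an algebra, so $\Z_{(p)}[\psi^{p+1}]$ contains $p^a\Z_{(p)}^{n-1}$ for some $a\geq1$. Thus $H_p$ contains $1+p^a\Z_{(p)}^{n-1}$.
\end{proof}

\begin{proposition}\label{prop:mix}
Let $\w$ be an $n$-truncated $\E_L$-comodule with $\F(\w)\simeq P_nW$. Let
\[ \w^s\to\dots\to\w^2\to\w^1=\w_\Q \]
be maps of $\Q$-finite $n$-truncated comodules. Suppose there is a splitting $P_nW_\Q\simeq V_1\vee\dots\vee V_s$ under which $\F$ takes this sequence to the inclusions of the summands $V_j\vee\dots\vee V_s$. Let $\mathcal D$ be the group of automorphisms that act by a rational scalar on each $V_j$. If $u_p\in H_p\mathcal D$ for every prime $p$, then $P_n\Wh$ has type $L$.
\end{proposition}
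\begin{proof}
We omit $P_n$ from the notation. By Lemma~\ref{lem:spread}, there is a ring $R=\Z[1/d]$ over which the sequence (ending in $\w_R$), the splitting of its image, and the equivalence $\gamma_0$ are all defined. We keep the same names for these $R$-local versions.

For $p\mid d$, choose $\delta_p\in\mathcal D\cap u_p^{-1}H_p$. Given nonzero $r_2,\dots,r_s\in R$, let $\delta\in\mathcal D$ act by $r_2\cdots r_j$ on $V_j$, and by $1$ on $V_1$. The ring $R$ is dense in $\prod_{p\mid d}\Q_p$. We can therefore take $r_j$ close, at every $p\mid d$, to the ratio of the scalars of $\delta_p$ on $V_j$ and $V_{j-1}$. By Lemma~\ref{lem:open} there are then $c_p\in\Q^\times$ with
\begin{equation}\label{eq:approx}
c_p\delta\in u_p^{-1}H_p\qquad\text{for all }p\mid d.
\end{equation}

Let $\w'$ be the colimit of the following zigzag of $R$-local comodules:
\[ \w^1\longleftarrow\w^2\xrightarrow{\ r_2\ }\w^2\longleftarrow\w^3\xrightarrow{\ r_3\ }\w^3\longleftarrow\cdots\longleftarrow\w^s\xrightarrow{\ r_s\ }\w^s. \]
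The map $\alpha:\w^1\to\w'$ is a rational equivalence. After applying $\F$, the zigzag splits into one for each $V_j$. The $j$-th of these has colimit $V_j$, and the map to it from the first term is $r_2\cdots r_j$. Thus $\F(\w')\simeq W_R$ in such a way that $\F(\alpha)=\delta$.

Define $\N$ to be the fibre product, over $\w_\Q$, of the finitely many maps
\[ \alpha^{-1}:\w'\to\w_\Q\qquad\text{and}\qquad c_p:\w_{(p)}\to\w_\Q\quad(p\mid d). \]
Apply $\F$ and compose each map with the automorphism $\delta$ of $W_\Q$. We find that $\F(\N)$ is the fibre product of the localization map $W_R\to W_\Q$ and the maps $c_p\delta:W_{(p)}\to W_\Q$. By (\ref{eq:approx}) we may replace $c_p\delta$ with $u_p^{-1}$. The equivalences $\gamma_0$ and $\gamma_p$ identify the resulting diagram with that formed by the localization maps
\[ \Wh_R\to\Wh_\Q\qquad\text{and}\qquad\Wh_{(p)}\to\Wh_\Q\quad(p\mid d). \]
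(No two arrows in these diagrams are composable, so commutativity up to homotopy suffices.) The last fibre product is $\Wh$, because $R/\Z\cong\bigoplus_{p\mid d}\Q/\Z_{(p)}$.
\end{proof}

\subsection*{A filtration from the framed annulus}

Let $U=[-1,1]\times\T$ with its product framing, and put $Z=U_+$. Rotation of $U$ preserves the framing, so (\ref{eq:w}) now defines $\E_2$-comodules $\g_n$ and $\w_n$ that represent $P_nG$ and $P_nW$. Put $\bar\M:=(\M_Z)_{h\T}$. Its $k$-th term is the suspension spectrum of the space $\Emb^f(\coprod_kD^2,U)/\T$, with a disjoint basepoint.

The next lemma adapts Tamarkin's argument \cite{Ta} to this module. The treatment of the full twist is as in \v Severa's work on framed discs \cite{Se}; see also \cite{CIW} for models of configuration spaces of surfaces.

\begin{lemma}\label{lem:weights}
The pair $(\E_2,\bar\M)$ is rationally equivalent to a differential graded operad and right module with an additional non-negative grading, by \emph{weight}, such that the weight zero part of the operad is $\Com$, and the $j$-th homology of the module lies in weight $j$.
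\end{lemma}
\begin{proof}
All the spaces involved are aspherical, so we may pass to fundamental groupoids. The little $2$-discs operad is modelled by the operad $\PaB$ of parenthesized braids, in which composition is cabling \cite[Chapter 6]{Fr}. Write $z$ for the full twist of any number of strands.

Fix a framed disc in $U$ centred at $(0,1)$. Let $B(k)$ be the fundamental groupoid of $\Emb^f(\coprod_kD^2,U)$ on the configurations obtained by inserting objects of $\PaB(k)$ into this disc. Embed $U$ in $\mathbb C^\times$ by $(x,\zeta)\mapsto e^x\zeta$, and add a stationary strand, labelled $0$, at the origin. This identifies $B(k)$ with a full subgroupoid of $\PaB(\{0,\dots,k\})$.

The framing of $U$ turns once, relative to that of $\mathbb C$, on each circuit of the origin. So the action of $\PaB$ on $B$ is
\[ \beta\circ'_i\eta=\beta\circ_i\left(z^{\omega_i(\beta)}\eta\right), \]
where $\omega_i(\beta)$ is the winding number of strand $i$ about strand $0$. The group $\T$ acts freely, and its orbits represent $z$. Hence $\bar\M$ is modelled by the groupoids $B(k)/\langle z\rangle$.

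Let $\mathfrak t(k)$ be the Lie algebra of infinitesimal braids, with generators $t_{ab}$ of weight $1$ and central element $c=\sum_{a<b}t_{ab}$. These form an operad, with $c\circ_ic=c$. A rational Drinfeld associator \cite{Dr} gives an operad map $\Phi:\PaB\to\exp\hat{\mathfrak t}$ taking the elementary crossing to $\exp(t_{12}/2)$. Tamarkin proves that the induced maps
\begin{equation}\label{eq:tamarkin}
C_*(\PaB(k);\Q)\longrightarrow\widehat{\mathrm{Bar}}(\mathcal U\mathfrak t(k))\longleftarrow\mathrm{Bar}(\mathcal U\mathfrak t(k))
\end{equation}
are quasi-isomorphisms of operads. Here $\mathrm{Bar}$ is the normalized bar complex, $\mathcal U$ is the enveloping algebra, and the hat is completion by weight. The homology operad is generated by the product, of weight $0$, and the bracket, of weight $1$. So $H_j$ has weight $j$.

We have $\Phi(z)=\exp(c)$, since this holds in arity $2$ and both sides are compatible with composition. Also, $\omega_i(\beta)$ is the coefficient of $t_{0i}$ in $\log\Phi(\beta)$, since the associator has no linear term. Denote this coefficient function by $\omega_i$ as well, and define
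\[ x\circ'_iy:=x\circ_i(y+\omega_i(x)c)\qquad\text{for }x\in\mathfrak t(\{0,\dots,k\}),\ y\in\mathfrak t(l). \]
These are weight-preserving Lie algebra maps. They define a right module, because $c\circ_ic=c$ and $\omega_j(x\circ_iy)=\omega_i(x)$ for each inserted label $j$. As $c\circ'_i0=c$, they descend to $\mathfrak m(k):=\mathfrak t(\{0,\dots,k\})/\Q c$. Thus $\Phi$ gives a map of modules $B/\langle z\rangle\to\exp\hat{\mathfrak m}$, and we obtain a zigzag of modules over (\ref{eq:tamarkin}).

Finally, $\omega_1$ splits $\langle z\rangle$ off the pure braid group and $\Q c$ off the Lie algebra, compatibly with $\Phi$. In each arity the zigzag of modules is therefore, on homology, a retract of (\ref{eq:tamarkin}) for $k+1$ strands. So it consists of quasi-isomorphisms, and $(\mathrm{Bar}(\mathcal U\mathfrak t),\mathrm{Bar}(\mathcal U\mathfrak m))$ is the required pair.
\end{proof}

\begin{proposition}\label{prop:filtration}
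There are maps of $\Q$-finite $n$-truncated $\E_2$-comodules
\[ 0=\w^n\to\w^{n-1}\to\dots\to\w^1=(\w_n)_\Q, \]
each of which is taken by $\F$ to a split injection with nonzero cofibre.
\end{proposition}
\begin{proof}
We work rationally and in arities at most $n$. First, the norm map
\[ \g_n=\Sigma(\M_Z^\vee)_{h\T}\to(\M_Z^\vee)^{h\T}=\bar\M^\vee \]
is an equivalence. Indeed, by Koszul duality we may check this on $n$-truncated $\KE_2$-modules, where limits and colimits are formed termwise. By (\ref{eq:der}), the terms $\der_k\Lambda$ consist of finitely many free $\T$-cells.

Write $\mathrm{Ind}$ for induction from $\E_2$-modules to $\Com$-modules. By (M2), the unit $\bar\M\to\mathrm{Ind}\,\bar\M$ is given in arity $k$ by
\[ \Conf_k(U)/\T\to U^k/\T\simeq\T^k/\T. \]
This has a section, obtained by putting the points on distinct parallel circles. In the model of Lemma~\ref{lem:weights}, the map $\E_2\to\Com$ is projection to weight zero, so $\mathrm{Ind}\,\bar\M$ is weight-graded and the unit preserves weight. It follows that the weight $j$ summand $Y_j$ of $\mathrm{Ind}\,\bar\M$ has homology $H_j(\T^*/\T;\Q)$, in degree $j$. It is nonzero exactly when $0\leq j\leq n-1$, and $Y_0\simeq\Com$.

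Replace $\bar\M$ by a weight-graded semifree resolution, and let $\bar\M_j$ be the submodule on the generators of weight at most $j$. This is closed under the differential, because the operad has no negative weights. The quotient $\bar\M_j/\bar\M_{j-1}$ is induced from $Y_j$ along the inclusion of the weight zero suboperad. In particular $\bar\M_{n-1}\simeq\bar\M$. Moreover
\begin{equation}\label{eq:split}
\mathrm{Ind}(\bar\M/\bar\M_{j-1})\simeq Y_j\oplus\dots\oplus Y_{n-1},
\end{equation}
and the quotient maps induce the projections.

A rational module in arities at most $n$ with finite-dimensional homology is perfect. To see this, map in the free module on its lowest nonzero term and induct on arity. Applying this to the $Y_j$, we see that all the modules above are perfect.

Put $\w^j:=(\bar\M/\bar\M_{j-1})^\vee$. The $\E_2$-action on $\Sigma^\infty X^{\wedge*}$ factors through $\Com$. So by (\ref{eq:dual}) and (\ref{eq:split}), each map $\F(\w^{j+1})\to\F(\w^j)$, for $0\leq j\leq n-1$, is a split injection. Its cofibre is $\F((\bar\M_j/\bar\M_{j-1})^\vee)$. This is nonzero, since $\F$ does not annihilate a nonzero bounded comodule.

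For $j=0$, we have $\w^0\simeq\g_n$ and the cofibre is $\Sigma^\infty_\Q$. Since $\der_1G_\Q$ has rank one, the split surjection onto this cofibre is the map to $P_1G_\Q$. Hence $\w^1\simeq\hofib(\g_n\to\g_1)=\w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $\tilde A$ by $\Wh$. Proposition~\ref{prop:filtration} gives a sequence as in Proposition~\ref{prop:mix}, with $L=2$ and with $n-1$ nonzero summands $V_j$. The corresponding idempotents must be the $n-1$ primitive idempotents of $\pi_0\End(P_nW_\Q)\cong\Q^{n-1}$. So $\mathcal D$ is the whole automorphism group, and $P_n\Wh$ has type $2$. For $n\geq5$ it does not have type $1$, since $P_5\Wh$ would then have type $1$, contrary to Proposition~\ref{prop:obstruction}.

Now take $n=4$, and let $\w$ be the $\E_1$-comodule $\w_4$ of Lemma~\ref{lem:W}. Let $V_2$ be the summand of $P_4W_\Q$ given by the idempotent $(0,0,1)$, and $V_1$ its complement. This idempotent vanishes on $P_3W_\Q$, so $V_2$ is homogeneous and its inclusion factors through $D_4W_\Q$. Maps of homogeneous functors of the same degree lift to free comodules, so the inclusion lifts to a map $\w^2\to\w_\Q$. The group $\mathcal D$ consists of the elements whose first two coordinates are equal. The first two coordinates of $u_p$ have ratio $p+1$, as do those of $\psi^{p+1}\in H_p$. Thus $u_p\in H_p\mathcal D$, and Proposition~\ref{prop:mix} shows that $P_4\Wh$, and hence $P_3\Wh$, has type $1$. Neither has type $0$, by Lemma~\ref{lem:nonsplit}.

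Finally, $\der_1\Wh=0$, so $P_2\Wh$ is homogeneous and has type $0$. The descriptions as a coend and as a Kan extension follow from \cite[Theorems 0.1 and 0.2]{AC}.
\end{proof}

\section{Precomposition with suspension}\label{sec:suspension}

Let $s\Com$ be the coendomorphism operad of the spectrum $S^1$, and let $\sigma:\Com\to s\Com$ classify the diagonal of the based space $S^1$. The suspension $s\mathsf P$ of an operad $\mathsf P$ is its termwise smash product with $s\Com$, and $\sigma$ induces a natural map $\mathsf P\to s\mathsf P$. Smashing the $k$-th term of a module with $(S^1)^{\wedge k}$, and that of a comodule with the inverse sphere, identifies $\mathsf P$-modules and comodules with those over $s\mathsf P$. These identifications preserve coends.

We use the following theorem of Heuts and Land \cite[Theorem 3.11]{HL}, in the form given in \cite[Section 2 and Lemma 3.1]{ABH}. For $L\geq1$, there is an operad map $\beta:\E_L\to s\E_{L-1}$ whose composite with the standard map $s\E_{L-1}\to s\E_L$ is homotopic to $\sigma$.

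\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
The diagonal of $S^1\wedge X$ is the smash product of the two diagonals. So the $\E_L$-module $\Sigma^\infty(\Sigma X)^{\wedge*}$ is the restriction of the $s\Com$-module $(S^1)^{\wedge*}\wedge\Sigma^\infty X^{\wedge*}$ along
\[ \E_L\to\Com\xrightarrow{\ \sigma\ }s\Com. \]
By the naturality of $\sigma$ and the theorem just quoted, this composite is homotopic to
\[ \E_L\xrightarrow{\ \beta\ }s\E_{L-1}\to s\Com. \]
For an $\E_L$-comodule $\N$, let $\beta_!\N$ be the induced $s\E_{L-1}$-comodule, and $\N'$ the corresponding $\E_{L-1}$-comodule. We obtain equivalences, natural in $\N$ and $X$:
\[ \F(\N)(\Sigma X)\simeq\beta_!\N\wedge_{s\E_{L-1}}\left((S^1)^{\wedge*}\wedge\Sigma^\infty X^{\wedge*}\right)\simeq\F(\N')(X). \]
The exact functor $\N\mapsto\N'$ takes free comodules to free comodules generated in the same arity, so it preserves $n$-truncated objects. If the tower $(\N_n)$ represents the Taylor tower of $F$, then $(\N'_n)$ represents the tower $(P_nF)\Sigma\simeq P_n(F\Sigma)$.
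\end{proof}

\begin{remark}
The converse of Theorem~\ref{thm:suspension} is false. The tower of $\tilde A\Sigma$ splits \cite{BCCGHM}, but $\tilde A$ does not have type $1$.
\end{remark}

\end{document}
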